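\documentclass[letterpaper, 11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\PO}{\mathsf{PO}}

\begin{document}

\title{An elementary proof that extremal entropy vanishes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K20, 37D40}

\begin{abstract}
Canary and Kim proved that the closed geodesics which are almost extremally stretched between two distinct marked closed hyperbolic surfaces grow subexponentially. In this paper, we give a short proof of their theorem from the chain rule, Ptolemy's theorem and the number of edges in a triangulated polygon. It uses neither Lipschitz maps nor ergodic theory, and it also gives their extension to convex cocompact representations.
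\end{abstract}

\maketitle

\section{Introduction}

Let $\Tc(S)$ be the Teichm\"uller space of a closed connected orientable surface $S$ of genus at least two. We represent its points by discrete faithful representations $\rho:\pi_1(S)\to\PO(2,1)$, and write $\ell_\rho(g)$ for the translation length of $\rho(g)$. The maximal stretching constant of $[\rho],[\sigma]\in\Tc(S)$ is
$$
L_{\rho\sigma}:=\sup_{g\ne 1}\frac{\ell_\sigma(g)}{\ell_\rho(g)}.
$$
Its logarithm is Thurston's asymmetric distance. In particular, by \cite[Theorem 3.1]{Thurston},
\begin{equation}\label{eqn:Thurston}
L_{\rho\sigma}>1\quad\text{whenever }[\rho]\ne[\sigma].
\end{equation}
All length ratios lie in $[1/L_{\sigma\rho},L_{\rho\sigma}]$. For $R$ in this interval, Canary--Kim \cite{CK} consider the entropy
$$
\Ec_{\rho\sigma}(R):=\lim_{\epsilon\to0}\limsup_{T\to+\infty}\frac1T\log\#\left\{[g]:\left|\frac{\ell_\sigma(g)}{\ell_\rho(g)}-R\right|<\epsilon,\ \ell_\rho(g)\le T\right\},
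$$
where $[g]$ ranges over non-trivial conjugacy classes. It is positive in the interior of the interval (see the discussion in \cite[Section 1]{CK}). We give a new proof of their main theorem, which determines it at the endpoints.

\begin{theorem}[{Zero extremal entropies, \cite[Theorem 1.1]{CK}}]\label{thm:main}
For distinct $[\rho],[\sigma]\in\Tc(S)$, we have
$$
\Ec_{\rho\sigma}(L_{\rho\sigma})=\Ec_{\rho\sigma}(1/L_{\sigma\rho})=0.
$$
Explicitly, the following two limits are zero:
\begin{enumerate}
\item $\displaystyle\lim_{\epsilon\to0}\limsup_{T\to+\infty}\frac1T\log\#\left\{[g]:\frac{\ell_\sigma(g)}{\ell_\rho(g)}\ge L_{\rho\sigma}-\epsilon,\ \ell_\rho(g)\le T\right\}$,
\item $\displaystyle\lim_{\epsilon\to0}\limsup_{T\to+\infty}\frac1T\log\#\left\{[g]:\frac{\ell_\sigma(g)}{\ell_\rho(g)}\le \frac1{L_{\sigma\rho}}+\epsilon,\ \ell_\sigma(g)\le T\right\}$.
\end{enumerate}
\end{theorem}

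\subsection{Comments on the proof}
The argument in \cite{CK} starts from an optimal Lipschitz map whose stretch locus is a lamination, supplied by Gu\'eritaud--Kassel \cite{GK}. It then applies Kifer's large deviation bound \cite{Kifer}, the prime geodesic theorem, upper semicontinuity of metric entropy \cite{Newhouse}, the variational principle, and Fathi's result that laminations have zero entropy \cite{Fathi}. We use none of these. Apart from Equation \eqref{eqn:Thurston}, we need only textbook geometry.

Call $L_{\rho\sigma}\ell_\rho(g)-\ell_\sigma(g)$ the \emph{defect} of $g$, and call a geodesic \emph{tight} if it is a limit of axes of long elements whose defects tend to zero. The proof has three steps.
\begin{itemize}
\item Each return of a closed geodesic to the vicinity of a non-tight geodesic, after a long enough time, adds a definite amount to its defect. So an almost maximally stretched geodesic consists mostly of pieces that follow tight geodesics (Section \ref{sec:tight}).
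\item Tight geodesics do not cross, since otherwise Ptolemy's theorem would give $1\le p^{L}+(1-p)^{L}$ with $0<p<1$ and $L=L_{\rho\sigma}>1$ (Lemma \ref{lem:cross}).
\item A $k$-gon has fewer than $2k$ non-crossing sides and diagonals. So doubling the length of the tight pieces multiplies their number by at most a constant (Lemma \ref{lem:double}).
\end{itemize}

\subsection{Convex cocompact representations}
The definitions of $L_{\rho\sigma}$ and $\Ec_{\rho\sigma}$ make sense for any two convex cocompact representations of a group. It takes no extra work to prove the following more general statement. It is the one from which Canary--Kim deduce their vanishing results for the growth indicator.

\begin{theorem}[{\cite[Corollary 4.1]{CK}}]\label{thm:general}
Let $\rho:G\to\PO(2,1)$ and $\sigma:G\to\PO(d,1)$ be convex cocompact representations of a non-elementary torsion-free hyperbolic group, with $L_{\rho\sigma}>1$. Then $\Ec_{\rho\sigma}(L_{\rho\sigma})=0$.
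\end{theorem}

\subsection{Historical remarks}
That maximal stretching takes place along a lamination was discovered by Thurston \cite{Thurston}. Danciger--Gu\'eritaud--Kassel \cite[Section 3]{DGK} rule out crossings in extremal configurations without Lipschitz maps, by comparing the cross-ratios attached to the two resolutions of a crossing. Lemma \ref{lem:cross} rests on the same mechanism, expressed through Ptolemy's theorem. The description of cross-ratios as limits of differences of lengths goes back to Otal \cite{Otal}.

The tight geodesics are a version of the Aubry set in ergodic optimization (see Contreras--Lopes--Thieullen \cite{CLT}), and Lemma \ref{lem:visits} is a counting form of the principle that this set supports all optimizing measures. Dai--Knieper \cite{DK} develop that theory for length ratios, and observe that the Mather set of two distinct hyperbolic structures on $S$ has zero entropy. Benda--Hummel--Noble--Velicheti \cite{BHNV} also estimate the defect by cutting curves at close returns, in order to certify maximally stretched curves for free groups.

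Non-crossing has been used to obtain zero entropy in other optimization problems, by Anantharaman \cite{Anantharaman} for geodesics that are optimal in homology and by Bochi--Rams \cite{BR} for products of $2\times2$ matrices. Polynomial bounds for the number of types of simple geodesic arcs are due to Birman--Series \cite{BS}. Lemma \ref{lem:double} is a quick substitute for their count.

\section{Defect and geodesic flow}

In this section, we fix notation and express the defect through a cocycle. From now on $G$, $\rho$ and $\sigma$ are as in Theorem \ref{thm:general}, and $L:=L_{\rho\sigma}$. This constant is finite because both orbit maps are quasi-isometric embeddings.

\subsection{The boundary and the geodesic flow}
We use the Poincar\'e ball models. We write $|x-y|$ for the Euclidean distance between boundary points, and $|f'(z)|$ for the conformal factor of a M\"obius transformation $f$ at $z$. The group $G$ acts on the closed disc $\overline{\Hb^2}$ through $\rho$, which we drop from the notation. Let $\Lambda$ be its limit set; in Theorem \ref{thm:main} this is the whole circle. Fix $o\in\Hb^2$.

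Let $\Gc$ be the space of unit speed geodesics $\gamma:\Rb\to\Hb^2$ whose endpoints $\gamma^\pm$ lie in $\Lambda$, viewed as a closed subset of $T^1\Hb^2$. The geodesic flow is $\varphi_t\gamma:=\gamma(\cdot+t)$. An \emph{axis} of $g\ne1$ is a geodesic $\gamma\in\Gc$ with $g\gamma=\varphi_{\ell_\rho(g)}\gamma$. Its endpoints are the attracting and repelling fixed points $g^\pm$.

For distinct $x,y\in\Lambda$ and a sequence $a_n\in G$, we write
$$
a_n\to(x,y)\quad\text{if}\quad a_n^{-1}o\to x\ \text{ and }\ a_no\to y.
$$
We use three standard facts.
\begin{itemize}
\item \emph{Cocompactness.} There is a closed disc $B$ about $o$, of radius $r$ say, whose $G$-translates cover every geodesic in $\Gc$.
\item \emph{Boundary map.} There is a continuous injective equivariant map $\xi:\Lambda\to\partial\Hb^d$. It sends $g^+$ and $g^-$ to the attracting and repelling fixed points of $\sigma(g)$.
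\item \emph{Convergence property.} If $a_n\to(x,y)$, then $a_n^-\to x$ and $a_n^+\to y$, and $a_nz_n\to y$ whenever $z_n\to z\ne x$ in $\overline{\Hb^2}$.
\end{itemize}

\subsection{The defect cocycle}
The \emph{defect} of $g\in G$ is
$$
D(g):=L\ell_\rho(g)-\ell_\sigma(g)\ge0.
$$
For $a\in G$ and $x,y,z\in\Lambda$ with $x\ne y$, set
$$
c(a,z):=\log|\sigma(a)'(\xi z)|-L\log|a'(z)|,\qquad Q(x,y):=\frac{|\xi x-\xi y|}{|x-y|^L}.
$$
The function $Q$ is positive, symmetric and continuous. We have $|a'(a^\pm)|=e^{\mp\ell_\rho(a)}$ for $a\neq 1$, and likewise for $\sigma$. Together with the chain rule, this gives
\begin{equation}\label{eqn:cocycle}
c(ab,z)=c(a,bz)+c(b,z)\quad\text{and}\quad c(a,a^\pm)=\pm D(a).
\end{equation}

\begin{lemma}\label{lem:limit}
If $a_n\to(x,y)$, and $z_n\to z\ne x$ in $\Lambda$, then
$$
c(a_n,z_n)-D(a_n)\longrightarrow2\log\frac{Q(x,y)}{Q(x,z)}.
$$
\end{lemma}

\begin{proof}
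Every M\"obius transformation satisfies $|fw-fz|^2=|f'(w)||f'(z)||w-z|^2$. Applying this to $a$ and to $\sigma(a)$, we get
$$
c(a,w)+c(a,z)=2\log\frac{Q(aw,az)}{Q(w,z)}
$$
for distinct $w,z\in\Lambda$. Substitute $(a,w,z)=(a_n,a_n^-,z_n)$, and use $a_n^-\to x$ and $a_nz_n\to y$.
\end{proof}

\section{Tight geodesics and extremal entropy}\label{sec:tight}

In this section, we bound the extremal entropy by counting segments of tight geodesics.

\begin{definition}
A geodesic $\gamma\in\Gc$ is \emph{tight} if there is a sequence $a_n\to(\gamma^-,\gamma^+)$ with $D(a_n)\to0$. For an integer $\tau\ge1$, let
$$
W_\tau:=\{b\in G:\gamma(0)\in B\text{ and }\gamma(\tau)\in bB\text{ for some tight }\gamma\}.
$$
\end{definition}

Tightness is preserved by the geodesic flow. It is also preserved by $G$ and by reversing direction, since $D$ is invariant under conjugation and inversion.

\begin{lemma}\label{lem:visits}
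Suppose that $K\subset\Gc$ is compact and contains no tight geodesic. Then there is $C>0$ so that, for every $g\ne1$ and every axis $\gamma$ of $g$,
$$
\#\{t\in\mathbb Z:0\le t<\ell_\rho(g),\ \varphi_t\gamma\in G\cdot K\}\le C(D(g)+1).
$$
\end{lemma}

\begin{proof}
By compactness, it is enough to prove this bound with $K$ replaced by some neighborhood $U$ of a given non-tight geodesic $\gamma_0$. We claim that $U$ and an integer $M\ge1$ can be chosen so that, for all $\alpha,\beta\in U$ and $a\in G$,
\begin{equation}\label{eqn:return}
\varphi_t\alpha=a\beta\ \text{ with }t\ge M\quad\Longrightarrow\quad c(a,\beta^+)\ge1/M.
\end{equation}
If not, there are $\alpha_n,\beta_n\to\gamma_0$, $t_n\ge n$ and $a_n\in G$ with $\varphi_{t_n}\alpha_n=a_n\beta_n$ and $c(a_n,\beta_n^+)<1/n$. The points $a_no$ and $a_n^{-1}o$ stay a bounded distance from $\alpha_n(t_n)$ and $\beta_n(-t_n)$ respectively, so $a_n\to(\gamma_0^-,\gamma_0^+)$. Lemma \ref{lem:limit} gives $c(a_n,\beta_n^+)-D(a_n)\to0$. As $D\ge0$, this forces $D(a_n)\to0$. Then $\gamma_0$ is tight, a contradiction.

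Now let $s_0<\dots<s_{N-1}$ be the integers $t\in[0,\ell_\rho(g))$ with $\varphi_t\gamma\in G\cdot U$. We may assume that $N>M$, so $mM<N\le(m+1)M$ for some integer $m\ge1$. For $1\le j\le m$, put $t_j:=s_{jM}$ and write
$$
\varphi_{t_j}\gamma=h_j\beta_j\quad\text{with }h_j\in G,\ \beta_j\in U.
$$
This also holds for $j=0$ if we put $t_0:=t_m-\ell_\rho(g)<0$, $h_0:=g^{-1}h_m$ and $\beta_0:=\beta_m$. The elements $a_j:=h_{j-1}^{-1}h_j$ satisfy
$$
\varphi_{t_j-t_{j-1}}\beta_{j-1}=a_j\beta_j\quad\text{and}\quad t_j-t_{j-1}\ge M.
$$
In particular $a_j\beta_j^+=\beta_{j-1}^+$. Their product $a_1\cdots a_m=h_m^{-1}gh_m$ has attracting fixed point $\beta_m^+$. So Equations \eqref{eqn:cocycle} and \eqref{eqn:return} give
$$
D(g)=c(a_1\cdots a_m,\beta_m^+)=\sum_{j=1}^mc(a_j,\beta_j^+)\ge\frac mM.
$$
Hence $N\le(m+1)M\le M^2(D(g)+1)$.
\end{proof}

\begin{proposition}\label{prop:bound}
For every integer $\tau\ge1$,
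$$
\Ec_{\rho\sigma}(L)\le\frac{\log(1+\#W_\tau)}{\tau}.
$$
\end{proposition}

\begin{proof}
The finite set $E:=\{b\in G:\dist(o,bo)\le\tau+2r\}$ contains $W_\tau$. The set
$$
K:=\{\gamma\in\Gc:\gamma(0)\in B\text{ and }\gamma(\tau)\in bB\text{ for some }b\in E-W_\tau\}
$$
is compact, and contains no tight geodesic by the definition of $W_\tau$. Let $C$ be its constant from Lemma \ref{lem:visits}.

Suppose that $\ell_\rho(g)\le T$ and $\ell_\sigma(g)/\ell_\rho(g)\ge L-\epsilon$, so that $D(g)\le\epsilon T$. Let $\gamma$ be an axis of $g$, and let $k:=\lfloor\ell_\rho(g)/\tau\rfloor$. Choose $h_0,\dots,h_k\in G$ with $\gamma(i\tau)\in h_iB$, and put $h_{k+1}:=gh_0$. Then
$$
h_0^{-1}gh_0=b_1\cdots b_{k+1},\quad\text{where }b_i:=h_{i-1}^{-1}h_i\in E.
$$
If $i\le k$ and $b_i\notin W_\tau$, then $\varphi_{(i-1)\tau}\gamma\in h_{i-1}K$. So at most $m:=C(\epsilon T+1)$ of the letters $b_1,\dots,b_k$ lie outside $W_\tau$.

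To count such words, give weight $1$ to each letter in $W_\tau$ and weight $1/\#E$ to each other letter, and multiply weights along a word. The total weight of $E^k$ is at most $(1+\#W_\tau)^k$, and each of our words $(b_1,\dots,b_k)$ has weight at least $(\#E)^{-m}$. Allowing for the choices of $k$ and $b_{k+1}$, the number of classes $[g]$ is therefore at most
$$
(T/\tau+1)\,(\#E)^{C(\epsilon T+1)+1}\,(1+\#W_\tau)^{T/\tau}.
$$
Take logarithms, divide by $T$, and let $T\to+\infty$ and then $\epsilon\to0$.
\end{proof}

\section{Non-crossing and vanishing of extremal entropy}

In this section, we show that $\#W_\tau$ grows slowly and deduce the two theorems. Two geodesics \emph{cross} if they meet transversally in $\Hb^2$.

\begin{lemma}\label{lem:cross}
Tight geodesics do not cross.
\end{lemma}

\begin{proof}
Suppose that $a_n\to(x,y)$ and $b_n\to(z,w)$, that $D(a_n),D(b_n)\to0$, and that $x,z,y,w$ are distinct and in this cyclic order. By the convergence property, $a_nb_n\to(z,y)$. Hence $y_n:=(a_nb_n)^+\to y$ and $b_ny_n\to w$. Equation \eqref{eqn:cocycle} and Lemma \ref{lem:limit} give
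$$
0\le D(a_nb_n)=c(a_n,b_ny_n)+c(b_n,y_n)\longrightarrow2\log\frac{Q(x,y)\,Q(z,w)}{Q(x,w)\,Q(z,y)}.
$$
This is the first inequality below. The second follows on replacing $b_n$ by $b_n^{-1}$, which exchanges $z$ and $w$:
\begin{align*}
\frac{|\xi x-\xi w||\xi y-\xi z|}{|\xi x-\xi y||\xi z-\xi w|}&\le p^L,&\text{where }\ p&:=\frac{|x-w||y-z|}{|x-y||z-w|},\\
\frac{|\xi x-\xi z||\xi y-\xi w|}{|\xi x-\xi y||\xi z-\xi w|}&\le q^L,&\text{where }\ q&:=\frac{|x-z||y-w|}{|x-y||z-w|}.
\end{align*}
By Ptolemy's inequality in $\Rb^d$, the left sides add up to at least $1$. By Ptolemy's theorem for an inscribed quadrilateral, $p+q=1$. Since $p,q>0$ and $L>1$, we obtain $1\le p^L+q^L<1$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:double}
There is $A\ge1$ so that $\#W_{2\tau}\le A\cdot\#W_\tau$ for all integers $\tau>2r$.
\end{lemma}

\begin{proof}
We may assume that a tight geodesic exists, so $W_\tau\ne\emptyset$. Let $\Delta_u$ be the closed disc of radius $2r$ about $uo$. No point lies in $\Delta_u$ for more than $\nu:=\#\{g\in G:\dist(o,go)\le4r\}$ elements $u\in G$.

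Let $\Sigma$ be the circle of radius $\tau$ about $o$. The circles $\partial\Delta_u$ with $u\in W_\tau$ meet $\Sigma$ in at most two points each. These points and the components of their complement divide $\Sigma$ into $k\le4\cdot\#W_\tau$ \emph{cells}. If a cell meets $\Delta_u$ with $u\in W_\tau$, then it is contained in $\Delta_u$. So each cell meets at most $\nu$ of these discs.

Given $b\in W_{2\tau}$, take a tight geodesic as in the definition of $W_{2\tau}$, flow it for time $\tau$, and translate it by an element of $G$ so that its basepoint lies in $B$. This gives a tight geodesic $\gamma_b$ and $u,v\in G$ with
$$
\gamma_b(-\tau)\in uB,\qquad\gamma_b(0)\in B,\qquad\gamma_b(\tau)\in vB,\qquad b=u^{-1}v.
$$
Then $v\in W_\tau$, and reversing $\gamma_b$ shows that $u\in W_\tau$. By the triangle inequality, $\gamma_b$ enters and exits $\Sigma$ at times within $r$ of $-\tau$ and $\tau$. Its entry point therefore lies in $\Delta_u$ and its exit point in $\Delta_v$. So the entry cell and the exit cell of $\gamma_b$ determine $b$ up to $\nu^2$ possibilities.

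Regard the cells, in their cyclic order, as the vertices of a convex $k$-gon. Join two distinct vertices if they are the entry and exit cells of some $\gamma_b$. By Lemma \ref{lem:cross}, no two of these edges cross. There are thus fewer than $2k$ edges, since for $k\ge3$ they extend to a triangulation, which has $2k-3$. Counting both orders, and pairs of equal cells, at most $5k$ ordered pairs of cells occur. Hence $\#W_{2\tau}\le5k\nu^2\le20\nu^2\cdot\#W_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix an integer $\tau>2r$. By Proposition \ref{prop:bound} and Lemma \ref{lem:double},
$$
\Ec_{\rho\sigma}(L)\le\frac{\log(1+A^j\cdot\#W_\tau)}{2^j\tau}\quad\text{for all }j\ge0,
$$
and the right side tends to $0$. Conversely $\Ec_{\rho\sigma}(L)\ge0$, because by the definition of $L$ the sets being counted are non-empty for large $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
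By Equation \eqref{eqn:Thurston}, Theorem \ref{thm:general} applies to both $(\rho,\sigma)$ and $(\sigma,\rho)$. The limit in Item (1) is $\Ec_{\rho\sigma}(L_{\rho\sigma})$. Taking reciprocals of the ratios shows that the limit in Item (2) is $\Ec_{\sigma\rho}(L_{\sigma\rho})$. So both vanish. Finally, $\ell_\rho(g)\le T$ implies $\ell_\sigma(g)\le L_{\rho\sigma}T$, and hence
\[
0\le\Ec_{\rho\sigma}(1/L_{\sigma\rho})\le L_{\rho\sigma}\cdot\Ec_{\sigma\rho}(L_{\sigma\rho})=0.\qedhere
\]
\end{proof}

\begin{remark}
The hypothesis $L>1$ was used only in the last line of the proof of Lemma \ref{lem:cross}. It cannot be dropped from Theorem \ref{thm:general}, as \cite[Proposition 1.4]{CK} gives examples with $L=1$ and positive extremal entropy.
\end{remark}

\end{document}
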